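\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\NMix}{NMix}
\DeclareMathOperator{\NMAM}{NMAM}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\CycSp}{\mathrm{CycSp}}
\newcommand{\dgcat}{\mathrm{dgcat}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uomega}{\underline{\omega}}
\newcommand{\too}{\longrightarrow}
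\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}

\title[Motivic Hopf dg algebras and field extensions]{The Galois sequence of noncommutative\\ mixed motives over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hochschild homology attaches a Hopf dg algebra to the noncommutative mixed motives over a field $k$. For $k\subset\bbC$, Tabuada placed it in a short exact sequence with the functions on the absolute Galois group. We determine all the fields for which this sequence is exact. It is exact for every field of characteristic zero. For every field of positive characteristic it collapses: base change to the separable closure is an isomorphism of Hopf dg algebras. Both facts come from comparing the realizations attached to two embeddings of $k$. In characteristic zero we do this with the cyclotomic Frobenius and the Chebotarev density theorem, and in positive characteristic with supersingular abelian surfaces. We also treat transcendental and inseparable extensions, and we compute the Hopf dg algebra of noncommutative mixed Artin motives in every characteristic.
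\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Noncommutative mixed motives}
Let $k$ be a field and $R$ a commutative ring. A smooth proper dg category $\cA$ over $k$, such as the category of perfect complexes on a smooth projective variety, has a motive $U_R(\cA)$. These objects generate the category $\NMix(k;R)$ of \emph{noncommutative mixed motives}, in which morphisms are computed by algebraic $K$-theory. Its closure under arbitrary sums and cones is written $\NMix(k;R)^\oplus$. The motives of the finite separable extensions of $k$ generate the subcategory $\NMAM(k;R)$ of \emph{noncommutative mixed Artin motives}. The definitions, taken from Tabuada \cite{Tab}, are recalled in \S\ref{sec:prelim}.

\subsection*{Motivic Hopf dg algebras}
A ring homomorphism $\iota\colon k\to R$ determines a symmetric monoidal functor
\[
\omega_\iota\colon\NMix(k;R)^\oplus\too\cD(R),\qquad U_R(\cA)\mapsto HH(\cA/k)\otimes_{k,\iota}R,
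\]
with a right adjoint $\uomega_\iota$. By Ayoub's weak Tannakian formalism \cite[\S1]{Ay1}, the complex
\[
\cH(k;R):=\omega_\iota\,\uomega_\iota(R)
\]
is a Hopf algebra in $\cD(R)$. This is the \emph{motivic Hopf dg algebra} $\cH(\NMix(k;R)^\oplus)$ of \cite[Prop.~2.5]{Tab}. Since $\cH(k;R)\simeq\cH(k;k)\otimes_kR$, it is determined by its homology $\cH_*(k;R)$. Injectivity, surjectivity and flatness will always refer to homology.

\subsection*{The Galois sequence}
The motivic Galois group of a field is expected to be an extension of the absolute Galois group by the motivic Galois group of the algebraic closure. Ayoub \cite{Ay2} proved this for the Betti realization of Voevodsky motives over a subfield of $\bbC$. Marcolli and Tabuada \cite{MT} proved it for noncommutative numerical motives over a subfield of $\bbC$, assuming two standard conjectures. The mixed noncommutative version is \cite[Thm.~2.10]{Tab}. It states that, for $k\subset\bbC$ and $R$ a $\bbC$-algebra, the sequence
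\begin{equation}\label{eq:Tabuada}
1\too\cC^0(\Gal(\overline k/k),R)\too\cH(k;R)\too\cH(\overline k;R)\too1
\end{equation}
is exact. Here $\cC^0$ denotes locally constant functions. Exactness means that the first map is injective, and that the second identifies $\cH(\overline k;R)$ with the base change of $\cH(k;R)$ along the counit of $\cC^0(\Gal(\overline k/k),R)$.

\smallskip

The aim of this article is to decide what happens to \eqref{eq:Tabuada} over an arbitrary field, and then to replace $\overline k/k$ by other field extensions. The answer depends on the characteristic.

\section{Statement of results}\label{sec:results}

\subsection*{Exactness of the Galois sequence}
Let $k^s$ be a separable closure of $k$, and put $\Gamma_k:=\Gal(k^s/k)$. For a $k^s$-algebra $R$, Artin motives and base change give morphisms of Hopf dg algebras
\begin{equation}\label{eq:sequence}
\cC^0(\Gamma_k,R)\stackrel{\gamma}{\too}\cH(k;R)\stackrel{\beta}{\too}\cH(k^s;R).
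\end{equation}

\begin{theorem}\label{thm:main}
Let $k$ be any field and $R$ any non-zero $k^s$-algebra. Then $\beta$ is surjective and induces an isomorphism $\cH(k;R)\otimes_{\cC^0(\Gamma_k,R)}R\simeq\cH(k^s;R)$. Moreover:
\begin{itemize}
\item[(i)] If $k$ has characteristic zero, then $\gamma$ is injective, and even faithfully flat.
\item[(ii)] If $k$ has characteristic $p>0$, then $\gamma$ factors through the counit and $\beta$ is an isomorphism.
\end{itemize}
Hence \eqref{eq:sequence} is a short exact sequence if and only if $k$ has characteristic zero or is separably closed.
\end{theorem}

\subsection*{Comparison of two realizations}
Given homomorphisms $\iota,\iota'\colon k\to R$, consider the graded-commutative $R$-algebra
\[
P_k(\iota,\iota'):=H_*\big(\omega_\iota\,\uomega_{\iota'}(R)\big).
\]
It plays the role of the ring of functions on the space of isomorphisms between $\omega_\iota$ and $\omega_{\iota'}$. For two fiber functors on a Tannakian category that space is never empty. In our setting it can be empty, and Theorem~\ref{thm:main} rests on the following criterion.

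\begin{theorem}\label{thm:paths}
Let $\iota,\iota'\colon k\to R$ be homomorphisms of fields.
\begin{itemize}
\item[(i)] In characteristic zero, the homologies of $\omega_\iota(M)$ and $\omega_{\iota'}(M)$ have the same total dimension for every $M\in\NMix(k;R)$, and $P_k(\iota,\iota')\neq0$.
\item[(ii)] In characteristic $p>0$, we have $P_k(\iota,\iota')=0$ whenever $\iota\neq\iota'$.
\end{itemize}
\end{theorem}

The two functors in (i) need not be isomorphic. For example, an automorphism of order four of the elliptic curve $y^2=x^3-x$ over $\bbQ(i)$ acts on $HH_1\otimes\bbC$ by $i$ for one complex embedding and by $-i$ for the other.

\begin{remark}\label{rk:gap}
Theorem~\ref{thm:paths}(i) is needed even when $k\subset\bbC$. In the proof of \cite[Prop.~11.5]{Tab}, the restriction of $\gamma$ to the functions on a finite quotient $\Gal(l/k)$ is identified with the product of the unit maps $R\to P_l(\iota\sigma,\iota)$, $\sigma\in\Gal(l/k)$. Its injectivity is therefore equivalent to the non-vanishing of these algebras, a point which is not addressed there. By Theorem~\ref{thm:paths}(ii), this non-vanishing is not formal. For motives of varieties it follows from the comparison of Betti and $\ell$-adic cohomology, but that argument does not cover arbitrary smooth proper dg categories. We do not use the exactness of \eqref{eq:Tabuada}.
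\end{remark}

The dichotomy is already visible on the Chern character.

\begin{corollary}\label{cor:chern}
Let $\cA$ be a smooth proper dg category over a field $k$ of characteristic zero, let $n\geq0$, and let $V$ be the image of $\ch\colon K_n(\cA)_\bbQ\to HH_n(\cA/k)$. Then $V\otimes_\bbQ k\to HH_n(\cA/k)$ is injective. In particular $\dim_\bbQ V\leq\dim_kHH_n(\cA/k)$.
\end{corollary}

In characteristic $p$, on the contrary, every element of $k$ is the ratio of two proportional Chern characters; see Proposition~\ref{prop:ratios}.

\subsection*{Arbitrary field extensions}

\begin{theorem}\label{thm:extensions}
Let $L/k$ be a field extension, $R$ a non-zero $L$-algebra, and $\beta_{L/k}\colon\cH(k;R)\to\cH(L;R)$ the base-change morphism.
\begin{itemize}
\item[(i)] In characteristic zero, $\beta_{L/k}$ is injective if and only if $k$ is algebraically closed in $L$, and surjective if and only if $L/k$ is algebraic. Its image is isomorphic to $\cH(k';R)$, where $k'$ is the algebraic closure of $k$ in $L$.
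\item[(ii)] In characteristic $p>0$, $\beta_{L/k}$ is injective whenever $L/k$ is separable. If $L/k$ is algebraic or finitely generated, then $\beta_{L/k}$ is invertible if and only if $L/k$ is separable algebraic.
\end{itemize}
\end{theorem}

In particular, $k^s$ cannot be replaced by $\overline k$ in Theorem~\ref{thm:main} when $k$ is imperfect. Part (ii) is less complete than part (i). For instance, we do not know whether $\beta_{L/k}$ is surjective for a transcendental extension of perfect fields of characteristic $p$.

\subsection*{Noncommutative mixed Artin motives}
Let $\cH^{\mathrm{Art}}(k;R)$ be the Hopf dg algebra of the restriction of $\omega_\iota$ to $\NMAM(k;R)^\oplus$. In characteristic zero it is expressed in \cite[Thm.~2.7]{Tab} through mixed Artin--Tate motives. The following description holds in every characteristic.

\begin{theorem}\label{thm:Artin}
Let $k$ be any field and $R$ any non-zero $k^s$-algebra. The sequence
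\[
1\too\cC^0(\Gamma_k,R)\too\cH^{\mathrm{Art}}(k;R)\too\cH^{\mathrm{Art}}(k^s;R)\too1
\]
is exact, and there is an isomorphism of graded algebras
\[
\cH^{\mathrm{Art}}_*(k;R)\simeq\cC^0(\Gamma_k,R)\otimes_R\pi_*\big(HR\otimes_{K(k^s)\wedge HR}HR\big).
\]
If $k$ is perfect of characteristic $p$, the last factor is $THH_*(\bbZ;R)=R[x,y]/(x^2)$, with $x$ of degree $2p-1$ and $y$ of degree $2p$.
\end{theorem}

Thus Artin motives by themselves always detect the Galois group. In characteristic $p$ it disappears when the other motives are added: if $k\neq k^s$, then $\cH^{\mathrm{Art}}(k;R)\to\cH(k;R)$ is not injective, although it is induced by a fully faithful functor.

\subsection*{Sources of the arguments}
The decomposition of $\cH(k;R)$ over the Galois group in \S\ref{sec:main} follows \cite[\S11]{Tab}, and the commutative theory of field extensions is in \cite{Ay2}. The algebras $P_k(\iota,\iota')$ are analogues of the Hopf algebroids of \cite{Ay3}, where the characteristic of $k$ is invertible in the coefficients. Lemma~\ref{lem:criterion} is in the spirit of Balmer's homological residue fields \cite{Bal}. Proposition~\ref{prop:Frobenius} adapts Mathew's proof \cite{Ma} of Kaledin's degeneration theorem \cite{Kal}, including a rigidity argument from \cite{AMN}. The additional point is that the cyclotomic Frobenius moves the base ring and fixes the coefficients. Lemma~\ref{lem:partial} is a relative of Drinfeld's lemma on partial Frobenius maps. The abelian surfaces of \S\ref{sec:charp} are those of Oort \cite{Oo} and Moret-Bailly \cite{MB}. Linear relations among Chern classes on supersingular surfaces were studied by Ogus \cite{Og} and by van der Geer and Katsura \cite{GK}. Ramzi \cite{Ra} computed the endomorphisms of Hochschild homology as a functor on all linear stable categories, which is a related but different problem.

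\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Rings are commutative and gradings are homological. We regard $\cD(R)$ as the $\infty$-category of modules over the Eilenberg--MacLane spectrum $HR$. Tensor products of complexes, module spectra and dg categories are derived. For a complex $V$ over a field we put $\dim V:=\sum_i\dim H_i(V)$. A spectrum is \emph{$n$-connective} if its homotopy groups vanish in degrees $<n$. In characteristic $p$, $\Fr$ denotes the map $a\mapsto a^p$.

\subsection{Motives over a ring}
For a ring $S$, let $\dgcat(S)$ be the symmetric monoidal $\infty$-category of small dg categories over $S$ up to Morita equivalence. An \emph{additive invariant} is a functor from $\dgcat(S)$ to a presentable stable $\infty$-category which preserves filtered colimits and turns split exact sequences into cofiber sequences. Let $U\colon\dgcat(S)\to\Mot(S)$ be the universal one. For a second ring $\Lambda$, put $\Mot(S;\Lambda):=\Mot(S)\otimes\cD(\Lambda)$ and $U_\Lambda:=U\wedge H\Lambda$. We use the following facts; see \cite{Duke,CT}, \cite[\S5]{HSS} and \cite[\S4]{Tab}.
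\begin{itemize}
\item[(M1)] A colimit-preserving symmetric monoidal functor $\Mot(S;\Lambda)\to\cE$ is the same as a symmetric monoidal additive invariant $\dgcat(S)\to\cE$ together with a colimit-preserving symmetric monoidal functor $\cD(\Lambda)\to\cE$.
\item[(M2)] If $\cA$ is smooth and proper, then $U_\Lambda(\cA)$ is compact and has dual $U_\Lambda(\cA^\op)$. The spectrum of maps from $U_\Lambda(\cA)$ to $U_\Lambda(\cB)$ is $K(\cA^\op\otimes_S\cB)\wedge H\Lambda$, where $K$ is connective $K$-theory.
\end{itemize}
Let $\NMix(S;\Lambda)$ be the thick subcategory generated by the $U_\Lambda(\cA)$ with $\cA$ smooth and proper. The localizing subcategory $\NMix(S;\Lambda)^\oplus$ with the same generators is its ind-completion. Both depend functorially on $(S,\Lambda)$, and their unit is written~$\one$.

\begin{lemma}\label{lem:continuity}
The functor $(S,\Lambda)\mapsto\NMix(S;\Lambda)$ preserves filtered colimits.
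\end{lemma}

\begin{proof}
The comparison functor is fully faithful by (M2), because $K$-theory preserves filtered colimits. Its source is stable and idempotent complete, so its image is thick. By To\"en's theorem \cite{To}, a smooth proper dg category over a filtered colimit of rings is obtained by base change from a smooth proper dg category over one of them. Hence the image contains the generators.
\end{proof}

\subsection{Realizations}
For a ring homomorphism $\iota\colon S\to R$, (M1) extends the invariant $HH(-/S)\otimes_{S,\iota}R$ to an $R$-linear symmetric monoidal functor
\[
\omega_\iota\colon\NMix(S;R)^\oplus\too\cD(R).
\]
These functors are compatible with base change in $S$ and in $R$. The objects of $\NMix(S;R)$ are dualizable, so $\omega_\iota$ sends them to perfect complexes. Therefore the right adjoint $\uomega_\iota$ preserves colimits. The projection formula
\begin{equation}\label{eq:projection}
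N\otimes\uomega_\iota(R)\simeq\uomega_\iota(\omega_\iota(N))
\end{equation}
holds for dualizable $N$, and hence for all $N$.

A class $\xi\in K_n(\cA)$ defines a morphism $\one[n]\to U_R(\cA)$. Its image under $\omega_\iota$ is $\ch(\xi)\otimes1$, where $\ch$ is the Chern character, or Dennis trace; see \cite[\S10]{BGT}.

\subsection{Cyclotomic spectra}
Fix a prime $p$. Let $\CycSp$ be the $\infty$-category of spectra $X$ with a circle action and an equivariant map $\varphi\colon X\to X^{tC_p}$. It is stable and presentably symmetric monoidal. The forgetful functor to spectra is conservative, symmetric monoidal and colimit-preserving, and $\varphi$ is a lax symmetric monoidal transformation \cite{NS}. We need three further facts.
\begin{itemize}
\item[(C1)] For a ring $S$, $THH$ is a symmetric monoidal additive invariant from $\dgcat(S)$ to $THH(S)$-modules in $\CycSp$, and $THH(\cA)\otimes_{THH(S)}HS\simeq HH(\cA/S)$. See \cite[\S2.2]{Ma} and \cite[\S10]{BGT}.
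\item[(C2)] The composite $HS\to THH(S)\stackrel{\varphi}{\to}THH(S)^{tC_p}\to HS^{tC_p}$ induces on $\pi_0$ the map $S\to S/p$, $a\mapsto a^p$. See \cite[Ex.~IV.1.2 and Cor.~IV.2.4]{NS}.
\item[(C3)] There is a colimit-preserving symmetric monoidal functor $V\mapsto V^\triv$ from spectra to $\CycSp$. The circle acts trivially on $V^\triv$, and $\varphi$ is the canonical map $V\to V^{hC_p}\to V^{tC_p}$. See \cite[\S IV.4]{NS}.
\end{itemize}

\section{Algebras of matrix coefficients}\label{sec:matrix}

Let $\iota,\iota'\colon S\to R$ be ring homomorphisms. As above, put
\[
P_S(\iota,\iota'):=H_*\big(\omega_\iota\,\uomega_{\iota'}(R)\big),\qquad\cH_*(S;R):=P_S(\iota,\iota).
\]
The object $\uomega_{\iota'}(R)$ is the filtered colimit of the compact objects mapping to it. By adjunction, we obtain
\begin{equation}\label{eq:colimit}
P_S(\iota,\iota')=\mathop{\mathrm{colim}}_{(M,\phi)}H_*(\omega_\iota(M)),
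\end{equation}
a filtered colimit over the pairs consisting of $M\in\NMix(S;R)$ and $\phi\colon\omega_{\iota'}(M)\to R$. We write $[M,\phi,v]$ for the class of $v\in H_*(\omega_\iota(M))$. The unit is $[\one,\id,1]$. When $S$ is a field and $\iota=\iota'$, the counit sends $[M,\phi,v]$ to $\phi(v)$. If in addition $\omega_\iota(M)$ is a free module in degree zero, with basis $(e_i)$, then the coproduct is
\begin{equation}\label{eq:coproduct}
[M,\phi,v]\mapsto\sum_i[M,e_i^*,v]\otimes[M,\phi,e_i].
\end{equation}

Base change of triples $(M,\phi,v)$ makes $P_S(\iota,\iota')$ a functor of $(S,R,\iota,\iota')$. In particular, for $g\colon S_0\to S$ we have a homomorphism $P_{S_0}(\iota g,\iota'g)\to P_S(\iota,\iota')$. It is obtained by applying $H_*\omega_\iota$ to the counit
\begin{equation}\label{eq:counit}
u_g\colon g^*\uomega_{\iota'g}(R)=g^*g_*\uomega_{\iota'}(R)\too\uomega_{\iota'}(R),
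\end{equation}
where $g^*$ is base change and $g_*$ is its right adjoint. Note that $u_g$ does not depend on~$\iota$.

\begin{lemma}\label{lem:functoriality}
The functor $(S,R,\iota,\iota')\mapsto P_S(\iota,\iota')$ preserves filtered colimits. For fixed $S$, it commutes with flat extension of the coefficients $R$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:colimit} and Lemma~\ref{lem:continuity}, since the complexes $\omega_{\iota'}(M)$ are perfect. For the second, let $R'$ be an $R$-algebra. Then $\NMix(S;R')^\oplus$ is the category of $R'$-modules in $\NMix(S;R)^\oplus$, and $\uomega_{\iota'}(R)\otimes_RR'\to\uomega_{\iota'}(R')$ is invertible because $\uomega_{\iota'}$ preserves colimits. Hence the complex $\omega_\iota\,\uomega_{\iota'}(R)$ commutes with extension of coefficients.
\end{proof}

\begin{lemma}\label{lem:criterion}
Assume that $R$ is a field.
\begin{itemize}
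\item[(i)] Suppose that $P_S(\iota,\iota')\neq0$, and let $u$ be a morphism of $\NMix(S;R)^\oplus$. Then $H_*\omega_\iota(u)$ is injective if and only if $H_*\omega_{\iota'}(u)$ is injective.
\item[(ii)] If $\dim\omega_\iota(M)=\dim\omega_{\iota'}(M)$ for all $M\in\NMix(S;R)$, then $P_S(\iota,\iota')\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The objects $N$ and $\omega_{\iota'}(N)\otimes_R\one$ have the same image under $\omega_{\iota'}$. By \eqref{eq:projection}, they become isomorphic after tensoring with $\uomega_{\iota'}(R)$. Applying $\omega_\iota$ gives an isomorphism
\[
H_*\omega_\iota(N)\otimes_RP_S(\iota,\iota')\simeq H_*\omega_{\iota'}(N)\otimes_RP_S(\iota,\iota'),
\]
natural in $N$. Tensoring with a non-zero vector space preserves and detects injectivity.

(ii) Suppose that $[\one,\id,1]=0$. Since the colimit \eqref{eq:colimit} is filtered, there are a pair $(M,\phi)$ and a morphism $f\colon\one\to M$ with $\phi\circ\omega_{\iota'}(f)=\id$ and $\omega_\iota(f)=0$. The cone $M'$ of $f$ satisfies
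\[
\dim\omega_\iota(M')=\dim\omega_\iota(M)+1,\qquad\dim\omega_{\iota'}(M')=\dim\omega_{\iota'}(M)-1.
\]
So the hypothesis fails for $M$ or for $M'$.
\end{proof}

\section{Proof of Theorem \ref{thm:paths}(i)}\label{sec:char0}

We spread out both the base field and the coefficients. Modulo a large prime, the dimension of the realization turns out to be invariant under the Frobenius of the base alone. A density argument then shows that it does not depend on the embedding of the base field.

\subsection{The Frobenius of the base}
Let $\kappa$ be a finite field of characteristic $p$ and $W$ its ring of Witt vectors. For $\tau\in\Gal(\kappa/\bbF_p)$, we write $\omega_\tau$ for the realization attached to the composite $W\to\kappa\stackrel{\tau}{\to}\kappa$.

\begin{proposition}\label{prop:Frobenius}
Let $M\in\NMix(W;\kappa)$. Assume that, for every $\tau$, the homology of $\omega_\tau(M)$ lies in degrees $[-(p-1),p-1]$. Then $\dim\omega_\tau(M)$ does not depend on $\tau$.
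\end{proposition}

\begin{proof}
Consider the commutative algebra $B:=THH(W)\wedge H\kappa^\triv$ in $\CycSp$. By (M1), (C1) and (C3), the assignment $U_\kappa(\cA)\mapsto THH(\cA)\wedge H\kappa^\triv$ extends to a symmetric monoidal functor from $\Mot(W;\kappa)$ to $\Mod_B(\CycSp)$. The image $X$ of $M$ is dualizable.

Let $\epsilon_\tau\colon B\to H\kappa$ be the circle-equivariant $E_\infty$-map which is the identity on the second factor and is the composite $THH(W)\to HW\to H\kappa\stackrel{\tau}{\to}H\kappa$ on the first. Put $X_\tau:=X\otimes_{B,\epsilon_\tau}H\kappa$. By (C1) and (M1), its underlying complex is $\omega_\tau(M)$.

\emph{Step 1: the homotopy of $B$ in low degrees.} The groups $H_i(H\bbZ;\bbF_p)$ vanish for $0<i<2p-2$, and $W$ is flat over $\bbZ$. Hence $HW\wedge H\bbF_p\to H\kappa$ has $(2p-2)$-connective fiber. The same then holds for the induced map of cyclic bar constructions over $H\bbF_p$, which is
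\[
THH(W)\wedge H\bbF_p\too HH(\kappa/\bbF_p)=H\kappa.
\]
So $B$ is connective, $\pi_iB=0$ for $0<i<2p-2$, and the maps $\epsilon_\tau$ identify $\pi_0B=\kappa\otimes_{\bbF_p}\kappa$ with $\prod_\tau\kappa$. Let $B=\prod_\tau B_\tau$ be the corresponding decomposition of the underlying ring spectrum.

\emph{Step 2: the underlying $B$-module of $X$.} This module is perfect, hence bounded below. By hypothesis, $\overline X:=X\otimes_BH\pi_0B=\prod_\tau X_\tau$ has its homotopy in degrees $[-(p-1),p-1]$. Base change to $\pi_0B$ preserves the lowest non-zero homotopy group of a bounded below module. Thus $X$ is $(1-p)$-connective, and by Step~1 the fiber of $X\to\overline X$ is $(p-1)$-connective. It follows that $\pi_iX\to\pi_i\overline X$ is surjective for $i\leq p-1$, and hence for all $i$. Lifting bases, we get a map of $B$-modules
\begin{equation}\label{eq:free}
\bigoplus_\tau\bigoplus_iB_\tau[i]^{\oplus\dim H_i(X_\tau)}\too X.
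\end{equation}
Its cone is bounded below and vanishes after base change to $\pi_0B$. Therefore \eqref{eq:free} is an equivalence.

\emph{Step 3: the Tate construction.} Put $T:=H\kappa^{tC_p}$ and $\psi_\tau:=\epsilon_\tau^{tC_p}\circ\varphi\colon B\to T$. Each $\pi_iT$ is one-dimensional over $\pi_0T=\kappa$. For a dualizable object $Y$ of $\Mod_B(\CycSp)$, the composite $Y\to Y^{tC_p}\to(Y_\tau)^{tC_p}$ induces a map of $T$-modules
\begin{equation}\label{eq:Cartier}
Y\otimes_{B,\psi_\tau}T\too(Y_\tau)^{tC_p}.
\end{equation}
We claim that it is an equivalence. The action of $C_p$ on the homology of the perfect complex $Y_\tau$ is trivial, because it extends to the circle. So $Y_\tau$ is, $C_p$-equivariantly, an iterated extension of $\dim Y_\tau$ shifts of the trivial representation $\kappa$. Consequently, the lax symmetric monoidal functor $Y\mapsto(Y_\tau)^{tC_p}$ from dualizable objects to $T$-modules is symmetric monoidal, and
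\begin{equation}\label{eq:Smith}
\dim_\kappa\pi_0\big((Y_\tau)^{tC_p}\big)\leq\dim Y_\tau.
\end{equation}
Now \eqref{eq:Cartier} is a monoidal transformation between symmetric monoidal functors. Such a transformation is invertible on dualizable objects, which proves the claim.

\emph{Step 4: counting dimensions.} By (C2) and (C3), the map $\pi_0\psi_\tau\colon\kappa\otimes_{\bbF_p}\kappa\to\kappa$ sends $a\otimes b$ to $\tau(a)^pb$. In other words, it is the projection onto the factor indexed by $\Fr\circ\tau$. By \eqref{eq:free}, the module $X\otimes_{B,\psi_\tau}T$ is therefore a sum of $\dim X_{\Fr\circ\tau}$ shifts of $T$. Taking $\pi_0$ in \eqref{eq:Cartier} and using \eqref{eq:Smith}, we find
\[
\dim X_{\Fr\circ\tau}\leq\dim X_\tau.
\]
Since $\Fr$ generates the finite group $\Gal(\kappa/\bbF_p)$, all these dimensions are equal.
\end{proof}

\subsection{Closed subsets stable under a partial Frobenius}
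For rings $S$ and $\Lambda$, we write the points of $\Spec(S\otimes_\bbZ\Lambda)$ with values in a field $F$ as pairs $(x,\lambda)$, where $x\colon S\to F$ and $\lambda\colon\Lambda\to F$.

\begin{lemma}\label{lem:partial}
Let $S$ and $\Lambda$ be domains of characteristic zero, finitely generated over $\bbZ$, and let $Z\subset\Spec(S\otimes_\bbZ\Lambda)$ be closed. Assume the following:
\begin{itemize}
\item[(a)] For all but finitely many $p$, $Z(\overline\bbF_p)$ is stable under $(x,\lambda)\mapsto(\Fr\circ x,\lambda)$.
\item[(b)] $Z$ has a point $(x_0,\lambda_0)$, with values in a field $F$, such that $x_0$ and $\lambda_0$ are injective.
\end{itemize}
Then $Z=\Spec(S\otimes_\bbZ\Lambda)$.
\end{lemma}

\begin{proof}
We may take $F$ algebraically closed, and we regard $S$ as a subring of $F$ through $x_0$. Let $I$ be the ideal of $Z$. Let $Y$ be the set of all $\lambda\colon\Lambda\to F$ with $(x_0,\lambda)\in Z(F)$, and let $J\subset F\otimes\Lambda$ be the ideal of functions vanishing on $Y$. By the Nullstellensatz, $J$ is the radical of the ideal generated by $I$. As $S\otimes\Lambda\to F\otimes\Lambda$ is injective, it suffices to prove that $J=0$.

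Suppose not, and choose a non-zero $f=\sum_{i=1}^na_i\otimes b_i\in J$ with $n$ minimal and $a_1=1$. By minimality, the $b_i$ are linearly independent over $\bbQ$, and $b_2,\dots,b_n$ are linearly independent over $F$ as functions on $Y$. Hence there are $\lambda_2,\dots,\lambda_n\in Y$ such that
\[
\delta:=\det\big(\lambda_j(b_i)\big)_{2\leq i,j\leq n}\neq0.
\]
Choose a finitely generated subring $S'\subset F$ containing $S$, the $a_i$, the rings $\lambda_j(\Lambda)$, the element $\delta^{-1}$, and the inverses of the primes excluded in (a). Enlarge it so that a power of $f$ lies in $I\cdot(S'\otimes\Lambda)$.

Let $s\colon S'\to\overline\bbF_p$ be any homomorphism. The point $(s|_S,s\lambda_j)$ lies in $Z$, and by (a) so does $(\Fr\circ s|_S,s\lambda_j)$. Thus $f$ vanishes at both points $(s,s\lambda_j)$ and $(\Fr\circ s,s\lambda_j)$ of $\Spec(S'\otimes\Lambda)$. Subtracting, we get
\[
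\sum_{i=2}^n\big(s(a_i)^p-s(a_i)\big)\,s(\lambda_j(b_i))=0,\qquad j=2,\dots,n.
\]
Since $s(\delta)\neq0$, we conclude that $s(a_i)\in\bbF_p$ for all $i$.

This forces $a_i\in\bbQ$. Indeed, by \cite[Prop.~5.23]{AM} there is a non-zero $c\in\bbZ[a_i]$ such that every homomorphism $\bbZ[a_i]\to\overline\bbF_p$ not killing $c$ extends to $S'$. If $a_i$ were transcendental, some such homomorphism would send it outside $\bbF_p$. So $a_i$ is algebraic, and its minimal polynomial splits into linear factors modulo almost every prime. By the Chebotarev density theorem, that polynomial has degree one.

Hence $f=1\otimes b$ for a non-zero $b\in\Lambda\otimes\bbQ$. As $\lambda_0\in Y$, we get $\lambda_0(b)=0$. This contradicts the injectivity of $\lambda_0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:paths}(i)}
Let $M\in\NMix(k;R)$. By Lemma~\ref{lem:continuity}, it comes from an object $M_0\in\NMix(S;\Lambda)$, where $S\subset k$ and $\Lambda\subset R$ are finitely generated subrings. After inverting an element of $S$, we may assume that $S$ is smooth over $\bbZ$. Extend the coefficients of $M_0$ to $S\otimes\Lambda$ and apply the realization attached to $S\to S\otimes\Lambda$. The result is a perfect complex over $S\otimes\Lambda$. Represent it by finitely generated projective modules placed in degrees $[-m,m]$, and let $d(x,\lambda)$ be the total dimension of the homology of its fiber at $(x,\lambda)$. The function $d$ is upper semicontinuous. If $\lambda_0\colon\Lambda\to R$ denotes the inclusion, then
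\[
d(\iota|_S,\lambda_0)=\dim\omega_\iota(M),\qquad d(\iota'|_S,\lambda_0)=\dim\omega_{\iota'}(M).
\]

Let $p>m$, and let $(x,\lambda)$ be an $\overline\bbF_p$-point. It takes values in a finite field $\kappa$. By smoothness, $x$ lifts to a homomorphism from $S$ to the Witt ring $W$ of $\kappa$. Base change along this lift and along $\lambda$ turns $M_0$ into an object of $\NMix(W;\kappa)$. Its realization $\omega_\tau$ is the fiber of our complex at $(\tau\circ x,\lambda)$. Proposition~\ref{prop:Frobenius} therefore gives $d(\Fr\circ x,\lambda)=d(x,\lambda)$.

It follows that Lemma~\ref{lem:partial} applies to the closed subset on which $d\geq\dim\omega_\iota(M)$. In particular $\dim\omega_{\iota'}(M)\geq\dim\omega_\iota(M)$, and equality holds by symmetry. Lemma~\ref{lem:criterion}(ii) now shows that $P_k(\iota,\iota')\neq0$.\qed

\subsection*{Proof of Corollary \ref{cor:chern}}
Suppose that the map is not injective. Choose a non-trivial relation $\sum_{i=1}^ra_i\ch(\xi_i)=0$ of minimal length, with $a_i\in k$, $a_1=1$, and the $\ch(\xi_i)$ linearly independent over $\bbQ$. Let $\iota,\iota'\colon k\to R$ be homomorphisms to a field. The morphism $\sum_i\iota(a_i)\xi_i\colon\one[n]\to U_R(\cA)$ is killed by $\omega_\iota$. By Theorem~\ref{thm:paths}(i) and Lemma~\ref{lem:criterion}(i), it is also killed by $\omega_{\iota'}$. Subtracting the original relation, we obtain
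\[
\sum_{i=2}^r\ch(\xi_i)\otimes\big(\iota(a_i)-\iota'(a_i)\big)=0\quad\text{in }HH_n(\cA/k)\otimes_{k,\iota'}R.
\]
By minimality of $r$, we have $\iota(a_i)=\iota'(a_i)$. This holds for all $\iota,\iota'$, and $k\otimes_\bbQ k$ is reduced, so $a_i\otimes1=1\otimes a_i$. Hence all the $a_i$ are rational, a contradiction.\qed

\section{Proof of Theorem \ref{thm:paths}(ii)}\label{sec:charp}

In this section $k$ has characteristic $p>0$.

\begin{proposition}\label{prop:ratios}
For every $a\in k$, there are a smooth projective $k$-scheme $X$ and classes $\xi,\zeta\in K_0(X)$ such that $\ch(\xi)\neq0$ and $\ch(\zeta)=a\ch(\xi)$ in $HH_0(X/k)$.
\end{proposition}

This implies the theorem. Indeed, choose $a$ with $\iota(a)\neq\iota'(a)$, and consider
\[
f:=\zeta-\iota(a)\,\xi\colon\one\too U_R(\perf(X)).
\]
Then $\omega_\iota(f)=0$, whereas $\omega_{\iota'}(f)=\ch(\xi)\otimes(\iota'(a)-\iota(a))\neq0$. By Lemma~\ref{lem:criterion}(i), we get $P_k(\iota,\iota')=0$.

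\begin{proof}[Proof of Proposition \ref{prop:ratios}]
Let $Q\subset k$ be the set of those $a$ for which a triple $(X,\xi,\zeta)$ exists. It contains $0$ and $1$. Given triples for $a$ and $a'$, the class $\xi\boxtimes\xi'$ on $X\times X'$ has non-zero Chern character by the K\"unneth formula. Comparing it with $\zeta\boxtimes\xi'-\xi\boxtimes\zeta'$ and with $\zeta\boxtimes\zeta'$ shows that $a-a'$ and $aa'$ lie in $Q$. Exchanging $\xi$ and $\zeta$ inverts a non-zero $a$. So $Q$ is a subfield of $k$.

By Lemma~\ref{lem:surface} below, $Q$ contains $b^{p+1}$ for every $b\in k$. It therefore also contains
\[
b+b^p=(1+b)^{p+1}-1-b^{p+1}.
\]
Assume first that $k$ has more than $p^2$ elements. Then some $(p+1)$-st power $c$ lies outside $\bbF_p$, and for every $b\in k$ we have
\[
(c-c^p)\,b=\big(cb+(cb)^p\big)-c^p(b+b^p)\in Q.
\]
Hence $Q=k$. In the remaining cases $k$ is finite. Choose a finite extension $l/k$ with more than $p^2$ elements, take a triple for $a$ over $l$, and regard $X$ as a $k$-scheme. This is a triple over $k$, because $HH(X/k)\simeq HH(X/l)$.
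\end{proof}

\begin{lemma}\label{lem:surface}
For every $b\in k$, there are an abelian surface $A$ over $k$ and classes $\xi,\zeta\in K_0(A)$ such that $\ch(\xi)\neq0$ and $\ch(\zeta)=b^{p+1}\ch(\xi)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Hochschild homology of an abelian variety $X$.} The complex $HH(X/k)$ is the cohomology of the derived self-intersection of the diagonal; see \cite{Kel}. The diagonal is the inverse image of the origin under the difference map $X\times X\to X$. Hence $HH(X/k)\simeq R\Gamma(X,\cO_X)\otimes_k(k\otimes_{\cO_{X,0}}k)$, and so
\begin{equation}\label{eq:HKR}
HH_0(X/k)\simeq\bigoplus_iH^i(X,\cO_X)\otimes_k{\textstyle\bigwedge^i}H^0(X,\Omega^1_{X/k}).
\end{equation}
This is compatible with pull-back along homomorphisms. Pulling back to the origin shows that the component $i=0$ of a Chern character is the rank.

\emph{Step 2: two invariants of an $\alpha_p$-torsor $Y\to X$.} On an affine open cover of $X$, the torsor is given by equations $z_i^p=f_i$. The differences $u_{ij}:=z_i-z_j$ are functions on the overlaps, and $f_i-f_j=u_{ij}^p$. Let $\eta(Y)\in H^1(X,\cO_X)$ be the class of $(u_{ij})$, and let $\theta(Y)\in H^0(X,\Omega^1_{X/k})$ be obtained by gluing the forms $df_i$. Both are independent of the choices and commute with pull-back. The push-out $b_*Y$ along the endomorphism $b$ of $\alpha_p$ has coordinates $bz_i$, so
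\begin{equation}\label{eq:scaling}
\eta(b_*Y)=b\,\eta(Y),\qquad\theta(b_*Y)=b^p\,\theta(Y).
\end{equation}
If $Y$ is smooth over $k$, then both invariants are non-zero. For $\theta(Y)$ this is the Jacobian criterion. If $\eta(Y)$ vanished, we could arrange that $u_{ij}=0$. The $f_i$ would then glue to a constant, and $\theta(Y)$ would vanish too.

\emph{Step 3: the surface.} Let $E$ be the base change to $k$ of a supersingular elliptic curve over $\bbF_p$. The kernel of its Frobenius is $\alpha_p$. Put $E':=E/\alpha_p$, and write $Y$ for the torsor $E\to E'$. Let $o\in K_0(E')$ be the class of the structure sheaf of the origin. It has rank zero. Moreover $\ch(o)\neq0$, because $R\Gamma\colon\perf(E')\to\perf(k)$ sends $o$ to $1$. By Steps 1 and 2,
\[
\ch(o)=c\cdot\eta(Y)\otimes\theta(Y)\qquad\text{for some }c\in k^\times.
\]
Embed $\alpha_p$ in $E\times E$ by $s\mapsto(s,bs)$. Let $A$ be the quotient, and write $Y'$ for the torsor $E\times E\to A$. The two projections of $E\times E$ descend to homomorphisms $g_1,g_2\colon A\to E'$. They are equivariant for the endomorphisms $1$ and $b$ of $\alpha_p$, respectively. Hence $g_1^*Y\simeq Y'$ and $g_2^*Y\simeq b_*Y'$. Put $\xi:=g_1^*o$ and $\zeta:=g_2^*o$. By \eqref{eq:HKR} and \eqref{eq:scaling},
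\[
\ch(\xi)=c\cdot\eta(Y')\otimes\theta(Y'),\qquad\ch(\zeta)=b^{p+1}\ch(\xi).
\]
Finally, $\ch(\xi)\neq0$ because $E\times E$ is smooth.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:functoriality}, the sequence \eqref{eq:sequence} is obtained from the case $R=k^s$ by extension of scalars. So let $R$ be a field containing $k^s$. We regard the elements $\sigma\in\Gamma_k$ as embeddings of $k^s$, or of its subfields, into $R$. Thus $1$ denotes the inclusion.

\begin{proposition}\label{prop:product}
Let $l\subset k^s$ be a finite extension of $k$. Base change induces an isomorphism
\[
\cH_*(k;R)\stackrel{\sim}{\too}\prod_\sigma P_l(\sigma,1),
\]
where $\sigma$ runs over the $k$-embeddings of $l$ into $R$.
\end{proposition}

\begin{proof}
Let $j\colon k\to l$ be the inclusion and $\omega$ the realization over $k$, so that $\omega\simeq\omega_\sigma j^*$ for every $\sigma$. For $N\in\NMix(l;R)^\oplus$, the counit $j^*j_*N\to N$ gives a natural map
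\begin{equation}\label{eq:product}
\omega(j_*N)\too\prod_\sigma\omega_\sigma(N).
\end{equation}
By \eqref{eq:counit}, the map in the statement is the case $N=\uomega_1(R)$. We show that \eqref{eq:product} is invertible for all $N$.

Since $j^*$ preserves compact objects, both sides preserve colimits. We may thus take $N=U_R(\cA)$ with $\cA$ smooth and proper over $l$. As $l/k$ is finite separable, the underlying $k$-linear dg category $\cA_k$ is smooth and proper. The dg functor $\cA_k\otimes_kl\to\cA$ induces a morphism $U_R(\cA_k)\to j_*U_R(\cA)$. This morphism is invertible by (M2), because $\cB^\op\otimes_k\cA_k\simeq(\cB\otimes_kl)^\op\otimes_l\cA$ for every $\cB$ over $k$. Hence \eqref{eq:product} becomes the canonical map
\[
HH(\cA_k/k)\otimes_kR\too\prod_\sigma HH(\cA/l)\otimes_{l,\sigma}R.
\]
It is invertible, since $HH(\cA_k/k)\simeq HH(\cA/l)$ and $l\otimes_kR\simeq\prod_\sigma R$.
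\end{proof}

Suppose that $l/k$ is Galois with group $G$. The realization $l\otimes_kR$ of the Artin motive $U_R(l)$ is the algebra $\cC^0(G,R)$, with $a\otimes r$ corresponding to $\sigma\mapsto\sigma(a)r$. On this algebra, $\gamma$ is given by matrix coefficients:
\[
\gamma(v)=[U_R(l),\mathrm{ev}_1,v].
\]
The automorphism $\tau\in G$ of $U_R(l)$ sends $v$ to $v(-\cdot\tau)$. Thus $[U_R(l),\mathrm{ev}_\tau,v]=\gamma(v(-\cdot\tau))$, and \eqref{eq:coproduct} shows that $\gamma$ respects the coproducts. Now apply the naturality of \eqref{eq:product} to the unit $\one\to\uomega_1(R)$. It shows that, under Proposition~\ref{prop:product}, $\gamma$ is the product of the unit maps $R\to P_l(\sigma,1)$, as in \cite[\S11]{Tab}. These maps are compatible as $l$ grows, and they make $\cH_*(k;R)$ an algebra over $\cC^0(\Gamma_k,R)$.

The prime ideals of $\cC^0(\Gamma_k,R)$ are the kernels of the evaluations $\mathrm{ev}_\sigma$, $\sigma\in\Gamma_k$, and $\mathrm{ev}_\sigma$ is the localization at the corresponding prime. By Proposition~\ref{prop:product} and Lemma~\ref{lem:functoriality}, the stalk of $\cH_*(k;R)$ at $\sigma$ is
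\begin{equation}\label{eq:stalk}
\cH_*(k;R)\otimes_{\cC^0(\Gamma_k,R),\,\mathrm{ev}_\sigma}R\;\simeq\;\mathop{\mathrm{colim}}_lP_l(\sigma,1)\;\simeq\;P_{k^s}(\sigma,1).
\end{equation}
The map to the stalk is base change. For $\sigma=1$ this is the first assertion of the theorem.

In characteristic zero, all the stalks \eqref{eq:stalk} are non-zero by Theorem~\ref{thm:paths}(i). The local rings of $\cC^0(\Gamma_k,R)$ are fields, so $\gamma$ is faithfully flat, and in particular injective.

In characteristic $p$, the stalks at all $\sigma\neq1$ vanish by Theorem~\ref{thm:paths}(ii). An element of the kernel of $\beta$ therefore vanishes in every stalk, and so it is zero. Hence $\beta$ is invertible. Since $\beta\gamma(v)=v(1)$, the map $\gamma$ factors through the counit.\qed

\section{Proof of Theorem \ref{thm:extensions}}

By Lemma~\ref{lem:functoriality}, injectivity and surjectivity of $\beta_{L/k}$ do not depend on the non-zero $L$-algebra $R$. We may therefore choose for $R$ any field containing $L$. We start with two lemmas. The first is a specialization argument of a standard kind.

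\begin{lemma}\label{lem:specialization}
If $k$ is separably closed and $L/k$ is separable, then $\beta_{L/k}$ is injective.
\end{lemma}

\begin{proof}
Take $R=L$. The field $L$ is the filtered union of its smooth $k$-subalgebras $S$. Let $h\in\cH_*(k;L)=\cH_*(k;k)\otimes_kL$ lie in the kernel. By Lemma~\ref{lem:functoriality}, for some $S$ the element $h$ belongs to $\cH_*(k;k)\otimes_kS$ and maps to zero in $\cH_*(S;S)$. A $k$-point $s\colon S\to k$ induces a map $\cH_*(S;S)\to\cH_*(k;k)$, and the composite
\[
\cH_*(k;k)\otimes_kS\too\cH_*(S;S)\too\cH_*(k;k)
\]
is $\id\otimes s$. Thus $h$ vanishes at every $k$-point of $\Spec S$. These points are dense and $S$ is reduced, so $h=0$.
\end{proof}

Let $L\subset R$ be fields, with associated realization $\omega$. An element $a\in L^\times=K_1(L)$ defines a morphism $\one[1]\to\one$ in $\NMix(L;R)$. Let $M_a$ be its cone. The homology of $\omega(M_a)$ is $R$ in degrees $0$ and $2$, and zero otherwise. Let $\phi\colon\omega(M_a)\to R$ be the projection to degree $0$, and let $v$ be the canonical generator in degree $2$. The \emph{Kummer class}
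\[
c(a):=[M_a,\phi,v]\in\cH_2(L;R)
\]
is compatible with base change.

\begin{lemma}\label{lem:Kummer}
\begin{itemize}
\item[(i)] For every subfield $F\subset L$, there is an $R$-linear map
\[
\partial\colon\cH_2(L;R)\too\Omega^1_{L/F}\otimes_LR
\]
which sends $c(a)$ to $\pm\,da/a$ and vanishes on the image of $\cH_2(F;R)$.
\item[(ii)] If $L$ has characteristic $p$ and $a$ is a $p$-th power in $L$, then $c(a)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $B:=HH(L/F)\otimes_LR$. This is a connective $E_\infty$-algebra over $R$, with $\pi_0B=R$ and $\pi_1B=\Omega^1_{L/F}\otimes_LR$. By (M1), the invariant
\[
\cA\mapsto HH(\cA/F)\otimes_{HH(L/F)}B
\]
extends to an $R$-linear symmetric monoidal functor $\widetilde\omega\colon\NMix(L;R)^\oplus\to\Mod_B$, and $\widetilde\omega(-)\otimes_BR\simeq\omega$. A map $\phi\colon\omega(M)\to R$ is the same as a $B$-linear map $\widetilde\omega(M)\to R$. Tensoring the latter with $R$ gives a map $\omega(M)\to R\otimes_BR$. By \eqref{eq:colimit}, we obtain
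\[
\partial\colon\cH_2(L;R)\too\pi_2(R\otimes_BR)\simeq\pi_1(I\otimes_BR)\simeq\pi_1B,
\]
where $I:=\tau_{\geq1}B$ is the fiber of $B\to R$.

The module $\widetilde\omega(M_a)$ is the cone of the map $B[1]\to B$ given by the Dennis trace of $a$, which is $\pm\,da/a$. The map $\widetilde\omega(M_a)\to R$ extends to a morphism from the cofiber sequence $B[1]\to B\to\widetilde\omega(M_a)$ to $I\to B\to R$ which is the identity on $B$. Its first component is therefore $\pm\,da/a\in\pi_1I$. Hence $\partial c(a)=\pm\,da/a$.

For $\cA$ over $F$, we have $HH(\cA\otimes_FL/F)\simeq HH(\cA/F)\otimes_FHH(L/F)$. So, by (M1), if $M$ is obtained by base change from $F$, then $\widetilde\omega(M)\simeq\omega(M)\otimes_RB$. This is a sum of shifts $B[i]$. Every $B$-linear map $B[i]\to R$ with $i\neq0$ is zero. Hence $\omega(M)\to R\otimes_BR$ vanishes on homology in degree $2$.

(ii) The morphism $\one[1]\to\one$ is a multiple of $p$, and hence zero. So $\one\to M_a$ has a retraction $r$. Necessarily $\omega(r)=\phi$, and therefore $c(a)=[\one,\id,\phi(v)]=0$.
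\end{proof}

We now prove the theorem. Take $R=L^s$, and let $g\colon k^s\to L^s$ be the inclusion of the separable closure of $k$ in $L^s$. Two observations hold in every characteristic.
\begin{itemize}
\item[(a)] If $L/k$ is separable algebraic, then $\beta_{L/k}$ is surjective. For finite extensions this follows from Proposition~\ref{prop:product}, and in general we pass to the colimit.
\item[(b)] If $\beta_{L/k}$ is surjective, then $\Omega^1_{L/k}=0$. This is Lemma~\ref{lem:Kummer}(i) with $F=k$.
\end{itemize}

\subsection*{Characteristic zero}
Here $\Omega^1_{L/k}=0$ exactly when $L/k$ is algebraic, so (a) and (b) give the criterion for surjectivity.

Let $\rho\colon\Gamma_L\to\Gamma_k$ be the restriction map. It is surjective if and only if $k$ is algebraically closed in $L$. For $\sigma\in\Gamma_L$, the morphism $\beta_{L/k}$ is compatible with the base-change map between the stalks \eqref{eq:stalk},
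\begin{equation}\label{eq:stalkmap}
P_{k^s}(\rho(\sigma),1)\too P_{L^s}(\sigma,1).
\end{equation}
This map is $H_*\omega_\sigma(u_g)$, with $u_g$ as in \eqref{eq:counit}. For $\sigma=1$ it is injective by Lemma~\ref{lem:specialization}. By Theorem~\ref{thm:paths}(i) and Lemma~\ref{lem:criterion}(i), the map \eqref{eq:stalkmap} is then injective for every $\sigma$.

It follows that the kernel of $\beta_{L/k}$ consists of the elements whose stalks vanish on $\rho(\Gamma_L)$. If $\rho$ is surjective, this kernel is zero. Otherwise, some non-zero $v\in\cC^0(\Gamma_k,R)$ vanishes on the closed subset $\rho(\Gamma_L)$. By Theorem~\ref{thm:main}(i), $\gamma(v)$ is then a non-zero element of the kernel.

Finally, $\beta_{L/k}$ is the composite of the surjection $\beta_{k'/k}$ and the injection $\beta_{L/k'}$. This identifies its image.

\subsection*{Characteristic $p$}
By Theorem~\ref{thm:main}(ii), $\beta_{L/k}$ is isomorphic to $\beta_{L^s/k^s}$. Hence it is invertible when $L/k$ is separable algebraic. By Lemma~\ref{lem:specialization}, it is injective when $L/k$ is separable.

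Conversely, suppose that $\beta_{L/k}$ is invertible. If $L/k$ is finitely generated, then it is finite separable by (b). Suppose that $L/k$ is algebraic and not separable, and let $k'$ be the separable closure of $k$ in $L$. Since $\beta_{k'/k}$ is invertible, so is $\beta_{L/k'}$. There is an element $a\in k'$ which is a $p$-th power in $L$ but not in $k'$. Then $da\neq0$ in $\Omega^1_{k'/\bbF_p}$. By Lemma~\ref{lem:Kummer}, the class $c(a)$ is non-zero in $\cH_2(k';R)$ and maps to zero in $\cH_2(L;R)$. This is a contradiction.\qed

\section{Proof of Theorem \ref{thm:Artin}}

The categories $\NMAM(l;R)$, for $k\subset l\subset k^s$, are stable under tensor products, duals, base change, and restriction along finite separable extensions. They also satisfy Lemma~\ref{lem:continuity} for $k^s=\bigcup l$. Hence the arguments of \S\ref{sec:matrix}, and those of \S\ref{sec:main} up to \eqref{eq:stalk}, apply to them unchanged. We may again take $R=k^s$. Writing $P_l^{\mathrm{Art}}$ for the algebras of matrix coefficients, we see that $\cH_*^{\mathrm{Art}}(k;R)$ is a $\cC^0(\Gamma_k,R)$-algebra with stalks $P_{k^s}^{\mathrm{Art}}(\sigma,1)$.

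Put $\cK_l:=K(l)\wedge HR$. By (M2), the localizing subcategory of $\NMAM(l;R)^\oplus$ generated by $\one$ is the category of $\cK_l$-modules. On it, $\omega_\sigma$ is base change along a map $\cK_l\to HR$ of $E_\infty$-algebras over $HR$. The space of such maps is contractible, because $\cK_l$ is connective with $\pi_0\cK_l=R$. So, for every $\sigma$, we obtain a canonical homomorphism
\begin{equation}\label{eq:Tate}
\pi_*(HR\otimes_{\cK_l}HR)\too P_l^{\mathrm{Art}}(\sigma,1),
\end{equation}
compatible with enlarging $l$. For $l=k^s$ it is invertible, since $\one$ generates $\NMAM(k^s;R)$.

For $l/k$ finite Galois, the product of the maps \eqref{eq:Tate} over $\sigma\in\Gal(l/k)$ takes values in $\cH_*^{\mathrm{Art}}(k;R)$, by Proposition~\ref{prop:product}. In the colimit over $l$ we get a homomorphism of $\cC^0(\Gamma_k,R)$-algebras
\[
\cC^0(\Gamma_k,R)\otimes_R\pi_*(HR\otimes_{\cK_{k^s}}HR)\too\cH_*^{\mathrm{Art}}(k;R).
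\]
It is invertible on every stalk, and hence invertible. As $\pi_0(HR\otimes_{\cK_{k^s}}HR)=R$, the exactness of the sequence follows.

Now let $k$ be perfect of characteristic $p$. Then $k^s$ is perfect, so the groups $K_i(k^s)$, $i>0$, are uniquely $p$-divisible by a theorem of Hiller \cite{Hi} and Kratzer \cite{Kr}. Therefore the truncation $K(k^s)\to H\bbZ$ induces an equivalence $\cK_{k^s}\simeq H\bbZ\wedge HR$, and
\[
HR\otimes_{\cK_{k^s}}HR\simeq HR\otimes_{H\bbZ\wedge HR}HR\simeq H\bbZ\otimes_{H\bbZ\wedge H\bbZ}HR=THH(\bbZ;R).
\]
By B\"okstedt's computation \cite{Bo} (see also \cite[\S5]{AR}), $THH_*(\bbZ;\bbF_p)$ is the tensor product of an exterior algebra on a class of degree $2p-1$ and a polynomial algebra on a class of degree $2p$. Extending scalars to $R$ completes the proof.\qed

\end{document}
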